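\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newenvironment{exa}{\begin{example}\rm}{\end{example}}
\newenvironment{prf}{\noindent{\it Proof}\ }{\hfill$\Box$\medskip}
\newenvironment{prfof}[1]{\noindent{\it Proof of #1}\ }{\hfill$\Box$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\pd}{\partial}
\newcommand{\od}{\mathrm{d}}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Gm}{\Gamma}
\newcommand{\vphi}{\varphi}
\newcommand{\tk}{\tau_{\mathrm{KP}}}
\DeclareMathOperator{\res}{res}
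\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Linear Virasoro Symmetries of Type C and Commuting Operators of Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Virasoro symmetries of the Drinfeld-Sokolov hierarchy of type $C_n^{(1)}$, $n\ge2$, are known to act nonlinearly on the tau function. For each of these symmetries we determine all solutions on which its action is nevertheless linear. Linearity of one symmetry of positive level forces the Lax operator into a commutative ring of rank two. It is equivalent to a residue condition on the regular differentials of the spectral curve, whatever the singularities of that curve. As applications, we find the common zeros of the obstacles to linearization, and we show that a smooth curve carries a solution on which all Virasoro symmetries are linear, for some $n$, if and only if it is defined over $\Qb$.

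\vskip 2ex \noindent{\bf Key words}: tau function; Drinfeld--Sokolov hierarchy; Virasoro symmetry; commuting differential operators; Belyi function
\end{abstract}

\section{Introduction}

The Drinfeld-Sokolov hierarchy of type $C_n^{(1)}$ \cite{DS} is a reduction of the C-type Kadomtsev-Petviashvili (CKP) hierarchy \cite{DJKM}. It consists of the Lax equations
\begin{equation}\label{lax}
\frac{\pd\cL}{\pd t_k}=[(L^k)_+,\cL],\quad k=1,3,5,\dots,
\end{equation}
where $\cL=D^{2n}+\cdots$ is a self-adjoint differential operator, $D=\od/\od x$ and $L=\cL^{1/2n}$. We assume $n\ge2$ throughout. Wu \cite{Wu} attached to this hierarchy a tau function $\tau$ and Virasoro symmetries of the form
\begin{equation}\label{vir}
\frac{\pd\tau}{\pd\beta_j}=V_j\tau+O_j\tau,\quad j\ge-1.
\end{equation}
Here the $V_j$ are linear differential operators in the times. The \emph{obstacles} $O_j$ are differential polynomials in the coefficients of $\cL$, and $O_{-1}=O_0=0$.

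Linearity of the Virasoro symmetries is one of the axioms by which Dubrovin and Zhang \cite{DZ} single out hierarchies of topological type. Chang and Wu \cite{CW} computed the obstacles from a tau function of the CKP hierarchy and proved that $O_j\ne0$ for all $j\ge1$. Liu, Wang and Zhang \cite{LWZ} later treated every tau-symmetric bi-Hamiltonian deformation of the principal hierarchy of a semisimple Frobenius manifold. They proved that a Miura-type transformation can remove the obstacles if and only if all central invariants equal $1/24$. This fails in type C, where the central invariants are unequal \cite{DLZ}. Such hierarchies have also been studied as reductions of topological ones by finite groups \cite{LRZ,LZZ}.

These non-linearizability theorems concern the hierarchy as a whole. They show that linearity fails on some solution, but they do not decide whether it fails on a given one. The purpose of this paper is to answer that finer question completely for \eqref{lax} and \eqref{vir}. We are not aware of an earlier answer.

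For a finitely supported sequence $a=(a_1,a_2,\dots)$ of complex numbers, put
\[
\pd_a=\sum_{j\ge1}a_j\frac{\pd}{\pd\beta_j},\qquad O_a=\sum_{j\ge1}a_jO_j,\qquad v_a=\sum_{j\ge1}a_j\ld^{j+1}\frac{\pd}{\pd\ld}.
\]
We say that $\pd_a$ is \emph{linear on a solution} if $O_a$, evaluated on that solution, is an affine function of the times. This means that $\pd_a$ and the operator $\sum a_jV_j$ induce the same variation of all second derivatives of $\log\tau$. It is the natural notion, since a solution determines $\log\tau$ only up to an affine function.

Let $\ld=y^n$. To a solution we attach the ring
\[
A=\{f\in\C((y^{-1}))\mid f(L^2)\hbox{ is a differential operator}\}
\]
and the space of differentials
\[
U=\{\om\in y^{-2}\C[[y^{-1}]]\od y\mid \res(f\om)=0\hbox{ for all }f\in A\},
\]
where $\res$ takes the coefficient of $y^{-1}\od y$. Thus $A$ is the ring of self-adjoint differential operators that commute with $\cL$, and $\ld\in A$ corresponds to $\cL$. The ring $A$ is said to be \emph{of rank two} if the orders of these operators have greatest common divisor $2$; see \cite{KN,Mi} for such rings. In that case $\Gm=\mathrm{Spec}\,A\cup\{\infty\}$ is an integral projective curve, called the \emph{spectral curve}. The map $\ld:\Gm\to\PP^1$ has degree $n$, and $U$ is the space of regular differentials of $\Gm$. The curve may be singular.

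\begin{thm}\label{thm-main}
For any solution of \eqref{lax} and any $a$, the following are equivalent:
\begin{itemize}
\item[(i)] $\pd_a$ is linear on the solution;
\item[(ii)] $O_a$ is constant on the solution;
\item[(iii)] $\res(v_a\,\om\,\om')=0$ for all $\om,\om'\in U$.
\end{itemize}
If they hold for some $a\ne0$, then $A$ is of rank two.
\end{thm}

So when $A$ is not of rank two, the obstacles $O_1,O_2,\dots$ are linearly independent modulo affine functions \emph{on that one solution}. The theorem of Chang and Wu follows by taking any such solution, for instance the one with initial value $D^{2n}+x$. The exceptional solutions are described by our second result. In it, $\tr$ denotes the push-forward of quadratic differentials by $\ld$.

\begin{thm}\label{thm-all}
\begin{itemize}
\item[(i)] All Virasoro symmetries are linear on a solution if and only if $A$ is of rank two and
\begin{equation}\label{trace}
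\tr(\om\,\om')=0\quad\hbox{for all }\om,\om'\in U.
\end{equation}
The arithmetic genus of $\Gm$ is then at most $(n-1)/2$.
\item[(ii)] A smooth complex projective curve is the normalization of the spectral curve of such a solution, for some $n$, if and only if it is defined over $\Qb$. Every curve defined over $\Qb$ occurs as the spectral curve itself.
\item[(iii)] All obstacles $O_j$ vanish on a solution if and only if $L^{2k}$ is a differential operator for every $k\ge n$, and the subspace
\[
A_0=A\cap\mathrm{span}(y,\dots,y^{n-1})
\]
contains its orthogonal complement for the form $(y^k,y^l)=\delta_{k+l,n}$ on $\mathrm{span}(y,\dots,y^{n-1})$.
\end{itemize}
\end{thm}

The residue pairing in Theorem~\ref{thm-main} is the one through which the Virasoro algebra deforms a curve, as found by Kontsevich \cite{Ko} and by Grinevich and Orlov \cite{GO}. The implication from (iii) to (ii) is easy. The work lies in the converse, where no spectral curve is given at the outset.

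The paper is arranged as follows. Section~2 expresses the obstacles through the even times of the KP hierarchy. In Section~3 we derive from linearity a quadratic identity on Sato's Grassmannian. Section~4 builds the spectral curve from this identity and proves Theorem~\ref{thm-main}. Section~5 contains the proof of Theorem~\ref{thm-all}, the values of the constant obstacles, and examples. The last section records what remains open.

\section{The hierarchy of type C and its obstacles}

Solutions are taken to be formal power series in the times, with $t_1=x$. For an analytic solution one uses its Taylor series. Every monic self-adjoint operator of order $2n$ with coefficients in $\C[[x]]$ is the initial value of a unique solution.

Write $L=\Phi D\Phi^{-1}$ with $\Phi=1+O(D^{-1})$ and $\Phi^*=\Phi^{-1}$. The Sato equations $\pd\Phi/\pd t_k=-(L^k)_-\Phi$, taken for all $k\ge1$, extend the solution to the KP hierarchy \cite{Di}. Let $\Psi(\mathbf t;z)=\Phi e^{\sum t_kz^k}$ be its wave function and $\tk$ its tau function, normalized by $\tk(0)=1$.

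When the even times vanish, the adjoint wave function is $\Psi(\mathbf t;-z)$. Hence $\tk(t_1,-t_2,t_3,-t_4,\dots)$ is a KP tau function with the same initial wave function, and it equals $\tk$. In particular, the first derivatives of $\tk$ in the even times vanish at $t_2=t_4=\dots=0$. The restriction of $\tk$ to this locus is the tau function $\tau$ in \eqref{vir}, which is the square of the CKP tau function \cite{CW,KZ}. Put
\[
F_{kl}=\left.\frac{\pd^2\log\tk}{\pd t_{2k}\,\pd t_{2l}}\right|_{t_2=t_4=\dots=0},\quad k,l\ge1.
\]
These are differential polynomials, without constant term, in the coefficients of $\cL$.

Let $J_k=\pd/\pd t_k$ and $J_{-k}=k\,t_k$ for $k\ge1$, and let $J_0=0$. For $j\ge1$ one has $V_j=\frac1{4n}\sum_{k\ \mathrm{odd}}:\!J_kJ_{2nj-k}\!:$\,. It is shown in \cite[Section~5]{CW} that $O_j$ has no constant term and that \eqref{vir} is induced by
\begin{equation}\label{addsym}
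\frac{\pd\Phi}{\pd\beta_j}=-\frac1{2n}(ML^{2nj+1})_-\Phi,\qquad M=\Phi\Big(\sum_k k\,t_kD^{k-1}\Big)\Phi^{-1}.
\end{equation}
The next lemma is a direct consequence of these known results.

\begin{lem}\label{lem-O}
For $j\ge1$ we have $O_j=\frac1{4n}\sum_{k+l=nj}F_{kl}$.
\end{lem}
\begin{prf}
Let $\Res$ denote the coefficient of $D^{-1}$. By the formula of Adler, Shiota and van Moerbeke \cite{ASvM},
\[
\Res(ML^{l+1})=\frac12\,\pd_x\left(\frac1{\tk}\Big(\sum_{k\in\Z}:\!J_kJ_{l-k}\!:-(l+1)J_l\Big)\tk\right).
\]
Take $l=2nj$ and set the even times to zero. The term $J_l\tk$ vanishes, the terms with odd $k$ give $4nV_j\tau$, and those with even $k$ give $\tau\sum_{k+l=nj}F_{kl}$. On the other hand, \eqref{addsym} and $\Res\Phi=-\pd_x\log\tau$ give $\pd_x\pd_{\beta_j}\log\tau=\frac1{2n}\Res(ML^{2nj+1})$. So the two sides of the asserted identity have the same $x$-derivative on every solution. Both are differential polynomials without constant term, hence they coincide.
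\end{prf}

We now fix notation for Sato's Grassmannian. Put $y=z^2$ and
\begin{gather*}
H=\C((z^{-1})),\quad H_-=z^{-1}\C[[z^{-1}]],\\
K=\C((y^{-1})),\quad K_0=\C[[y^{-1}]],\quad E=K\od y,\quad E_0=y^{-2}K_0\,\od y.
\end{gather*}
The degree of an element of $K$ is its highest power of $y$. We write $f=\sum f_ky^k$ for $f\in K$, and $\om=\sum_{k\ge1}\om_ky^{-k-1}\od y$ for $\om\in E_0$. The residue pairs $K$ with $E$, and $\perp$ denotes annihilators. Thus $K_0^\perp=E_0$, and the double annihilator of a subspace is its $y^{-1}$-adic closure.

The space $H=K\oplus zK$ has dimension two over $K$. It carries a skew $K$-bilinear map to $E$ and a symplectic form:
\[
(f+zg)\wedge(f'+zg')=(gf'-fg')\od y,\qquad \langle s,s'\rangle=\res(s\wedge s'),
\]
where $f,g,f',g'\in K$. Note that $\langle s,s'\rangle$ is the coefficient of $z^{-1}$ in $s(z)s'(-z)$.

Let $W\subset H$ be spanned by the Taylor coefficients in $x$ of $\Psi(x,0,0,\dots;z)$. We use the following standard facts \cite{DJKM,Mu,SW}. One has
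\begin{equation}\label{W}
H=W\oplus H_-,\qquad W\hbox{ is Lagrangian},\qquad \ld W\subset W,
\end{equation}
and every subspace with these properties comes from a solution of \eqref{lax}. Moreover, $f(L^2)$ is a differential operator if and only if $fW\subset W$. Hence $A=(W\wedge W)^\perp$ and $U=(A+K_0)^\perp$.

A $\C[\ld]$-submodule of $K$ whose degrees are bounded below is free. A basis is obtained by choosing an element of least degree in each residue class modulo $n$ that occurs. In particular, $A$ is of rank two if and only if its $\C[\ld]$-rank is $n$.

Finally, let $a\ne0$, and let $m=nj$, where $j$ is the largest index with $a_j\ne0$. Put $b_{kl}=a_i/n$ if $k+l=ni$, and $b_{kl}=0$ if $n\nmid k+l$. For $\om,\om'\in E_0$ we then have
\begin{equation}\label{b}
b(\om,\om'):=\res(v_a\om\om')=\sum_{k,l\ge1}b_{kl}\om_k\om'_l,\qquad O_a=\frac14\sum_{k,l\ge1}b_{kl}F_{kl}.
\end{equation}
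Call $k\ge1$ a \emph{gap} of a subspace $B\subset K$ if $B$ has no element of degree $k$.

\begin{lem}\label{lem-gap}
If $b$ vanishes on $(B+K_0)^\perp$, then no two gaps of $B$, equal or not, add up to $m$.
\end{lem}
\begin{prf}
For each gap $k$ there is an $\om\in(B+K_0)^\perp$ whose first nonzero coefficient is $\om_k$. If $\om,\om'$ correspond to gaps with $k+l=m$, then $b(\om,\om')=b_{kl}\om_k\om'_l\ne0$.
\end{prf}

\section{Obstacles represented via the Fock space}

We use the semi-infinite wedge space \cite{KR}, with vacuum $|0\rangle=z^{-1}\wedge z^{-2}\wedge\cdots$. An element $s\in H$ acts by exterior multiplication $\psi(s)$. An operator $X$ on $H$ with finitely many nonzero diagonals has a quantization $\hat X$ such that $[\hat X,\psi(s)]=\psi(Xs)$, and $X\mapsto\hat X$ is a projective representation. Let $p_k$, $k\ne0$, be the quantization of multiplication by $z^k$. The charge zero part is $\C[p_1,p_2,\dots]|0\rangle$, and $p_{-k}$ acts on it as $k\,\pd/\pd p_k$ for $k\ge1$.

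Up to a factor, there is a unique linear form $\langle W|$ on the charge zero part that annihilates the images of all $\psi(w)$ with $w\in W$. With $\langle W|0\rangle=1$ one has
\[
\tk=\langle W|\exp\Big(\sum_{k\ge1}t_kp_k\Big)|0\rangle .
\]
A \emph{lattice} in $H$ is a subspace $\Ld$ with $z^{-q}H_-\subset\Ld\subset z^qH_-$ for some $q$. It defines a decomposable vector $|\Ld\rangle$ up to a factor. If this vector has charge zero, then $\langle W|\Ld\rangle\ne0$ if and only if $H=W\oplus\Ld$.

\begin{lem}\label{lem-stat}
For $f\in A$ and $l\ge1$ we have $\sum_{k\ge1}f_kF_{kl}=-2l\,f_{-l}$.
\end{lem}
\begin{prf}
Since $fW\subset W$, the form $\langle W|\sum_{k\ne0}f_kp_{2k}$ has the property that characterizes $\langle W|$. It is therefore a multiple of $\langle W|$. This says that
\[
\sum_{k\ge1}\Big(f_k\frac{\pd\log\tk}{\pd t_{2k}}+2kf_{-k}t_{2k}\Big)
\]
is constant. Differentiate with respect to $t_{2l}$.
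\end{prf}

The main result of this section is the following.

\begin{prp}\label{prp-key}
Suppose that $\pd_a$ is linear on the solution $W$. If $s_1,s_2\in W$ and $\om=s_1\wedge s_2$ lies in $E_0$, then $b(\om,\om)=0$.
\end{prp}

Its proof rests on two lemmas. For an operator $X$ on $H$ write $\sigma_X(s,s')=\langle s,Xs'\rangle$. Let $\mathfrak s=\mathfrak{sl}_2(\C[y,y^{-1}])$ act on $H$ through the basis $1,z$. The form $\sigma_X$ is symmetric for $X\in\mathfrak s$ and skew for $X\in K$.

\begin{lem}\label{lem-lead}
Let $\Ld$ be a Lagrangian lattice, $N=W\cap\Ld$ and $r=\dim N$. Then $\langle W|\hat X_1\cdots\hat X_q|\Ld\rangle=0$ whenever $q<r$. Moreover, in a fixed basis of $N$,
\[
\langle W|\hat X^r|\Ld\rangle=\kappa\det(\sigma_X|_N)
\]
with a constant $\kappa\ne0$ independent of $X$.
\end{lem}
\begin{prf}
Let $e_1,\dots,e_r$ be the basis. Write $\Ld=N\oplus\Ld'$ with $\Ld'$ a lattice, so that $|\Ld\rangle=\psi(e_1)\cdots\psi(e_r)|\Ld'\rangle$. Commute the factors $\psi(e_i)$ to the left of the operators $\hat X_j$. Any term in which some $e_i$ has not been acted on by one of the $X_j$ is killed by $\langle W|$. This proves the first assertion, and it gives
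\[
\langle W|\hat X^r|\Ld\rangle=r!\,\langle W|\psi(Xe_1)\cdots\psi(Xe_r)|\Ld'\rangle .
\]
The alternating form $\langle W|\psi(h_1)\cdots\psi(h_r)|\Ld'\rangle$ vanishes if some $h_i$ lies in $W+\Ld'=W+\Ld$. It is nonzero if the $h_i$ span a complement of $W+\Ld$. So it is a volume form on $H/(W+\Ld)$. Since $W$ and $\Ld$ are Lagrangian, the symplectic form identifies this quotient with $N^*$, and the formula follows.
\end{prf}

\begin{lem}\label{lem-form}
Let $s_1\wedge s_2\ne0$, and let $N\subset H$ be a finite-dimensional complex subspace that strictly contains $\C s_1+\C s_2$. Then there is an $X\in\mathfrak s$ such that $\sigma_X|_N$ is nonzero and has $s_1,s_2$ in its kernel.
\end{lem}
\begin{prf}
View $N$ as a space of linear forms in the polynomial ring $\Sym_KH=K[s_1,s_2]$. The residue pairing is nondegenerate. Hence the forms $\sigma_X|_N$ with $X\in\mathfrak s$ are exactly the linear forms on $\Sym^2_\C N$ that factor through its image $N\cdot N\subset K[s_1,s_2]$.

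If the lemma failed, we would have $N\cdot N=s_1N+s_2N$. The algebra $\C[N]$ would then be a finite module over $\C[s_1,s_2]$, so every element $\alpha s_1+\beta s_2$ of $N$ would be integral over $\C[s_1,s_2]$. Substituting $(1,0)$ and $(0,1)$ for $(s_1,s_2)$ shows that $\alpha,\beta\in K$ are algebraic over $\C$, hence constant. This contradicts the assumption on $N$.
\end{prf}

\begin{prfof}{Proposition~\ref{prp-key}}
Write $4O_a=c+\sum_{k\ \mathrm{odd}}c_kt_k$, and put $Z=\sum_kc_kp_{-k}/k$. The first derivatives of $\tk$ in the even times vanish where these times are zero. So \eqref{b} gives
\begin{equation}\label{fock}
\langle W|\sum_{k,l}b_{kl}\,p_{2k}p_{2l}\,u\rangle=\langle W|(c+Z)u\rangle,\qquad u\in\C[p_1,p_3,\dots]|0\rangle .
\end{equation}
The vectors $u$ allowed here are those of charge zero that are killed by all $p_{-2k}$ with $k\ge1$.

We may assume $\om\ne0$. Choose $i\ge0$ such that $y^i\om$ generates $E_0$ over $K_0$. Then
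\[
\Ld=K_0s_1+K_0y^is_2
\]
is a Lagrangian lattice containing $s_1$ and $s_2$. Put $N=W\cap\Ld$ and $r=\dim N\ge2$.

The lattice $\Ld$ is stable under $y^{-1}$. So $|\Ld\rangle$ is an eigenvector of each $p_{-2k}$ with $k\ge1$, and the eigenvalue is zero because $p_{-2k}$ is locally nilpotent. For $X\in\mathfrak s$, the commutator $[\hat X,p_{\pm2k}]$ is a scalar. By the Jacobi identity this scalar is a character of the perfect Lie algebra $\mathfrak s$, so it vanishes. Consequently \eqref{fock} applies to $u=\hat X^{r-2}|\Ld\rangle$.

Introduce auxiliary variables $\theta_1,\dots,\theta_{m-1}$ and set
\[
f_\theta=\sum_k\theta_ky^k,\qquad \mathcal B=\sum_{k,l}b_{kl}\left.\frac{\pd^2}{\pd\theta_k\pd\theta_l}\right|_{\theta=0}.
\]
By Lemma~\ref{lem-lead} and \eqref{fock},
\begin{align*}
\kappa\,\mathcal B\det(\sigma_{X+f_\theta}|_N)
&=r(r-1)\langle W|\sum_{k,l}b_{kl}\,p_{2k}p_{2l}\,\hat X^{r-2}|\Ld\rangle\\
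&=r(r-1)\langle W|(c+Z)\hat X^{r-2}|\Ld\rangle=0,
\end{align*}
since fewer than $r$ operators occur in the last expression. Thus the property
\begin{equation}\label{desc}
\mathcal B\det(\sigma_{X+f_\theta}|_{N'})=0\quad\hbox{for all }X\in\mathfrak s
\end{equation}
holds for $N'=N$.

Suppose that \eqref{desc} holds for some $N'$ strictly containing $\C s_1+\C s_2$. Choose $X_1\in\mathfrak s$ by Lemma~\ref{lem-form}, and let $N''\subsetneq N'$ be the kernel of $\sigma_{X_1}|_{N'}$. Replace $X$ by $X+\rho X_1$ in \eqref{desc}. The coefficient of $\rho^{\dim N'/N''}$ in the determinant is a nonzero constant times $\det(\sigma_{X+f_\theta}|_{N''})$. Hence \eqref{desc} holds for $N''$, which still contains $s_1$ and $s_2$.

After finitely many steps we reach $N'=\C s_1+\C s_2$. For $X=0$ the determinant is then $(\sum_k\theta_k\om_k)^2$, and \eqref{desc} reads $2b(\om,\om)=0$.
\end{prfof}

\section{Spectral curve of a solution with a linear symmetry}

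In this section, until the proof of Theorem~\ref{thm-main}, we assume that $a\ne0$ and that $\pd_a$ is linear on $W$. For $0\ne s\in W$ put
\[
B_s=\{f\in K\mid fs\in W\},\qquad I_s=s\wedge W,\qquad U_s=(B_s+K_0)^\perp .
\]
Since $W$ is Lagrangian, $B_s=I_s^\perp$. Therefore $I_s\cap E_0$ is dense in $U_s$. Applying Proposition~\ref{prp-key} with $s_1=s$ and polarizing in $s_2$, we obtain
\begin{equation}\label{Us}
b(U_s,U_s)=0.
\end{equation}
We must pass from the spaces $U_s$ to the space $U$, which may be larger.

\subsection{Existence of the spectral curve}

Let $W_q=W\cap z^qH_-$ and $V=W_{2n}$. Then $W$ is a free $\C[\ld]$-module of rank $2n$, generated by $V$. Call $s\in V$ \emph{generic} if, for every $q$, the map $w\mapsto s\wedge w$ on $W_q$ has the largest rank possible for an element of $V$. This excludes countably many proper closed subsets of $V$, so the generic elements are Zariski dense. The next lemma uses the familiar argument of Flanders \cite{Fl} on spaces of matrices of bounded rank.

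\begin{lem}\label{lem-ring}
For generic $s$, the space $B_s$ is a ring and $I_s$ is a $B_s$-module.
\end{lem}
\begin{prf}
Let $f\in B_s$, and choose $q$ with $fs\in W_q$. The vector $fs$ lies in the kernel of $s\wedge(\cdot)$. If $w\wedge fs\notin s\wedge W_q$ for some $w\in V$, then for small $\varepsilon\ne0$ the map $(s+\varepsilon w)\wedge(\cdot)$ would have larger rank on $W_q$. Hence $f(s\wedge w)\in I_s$ for all $w\in V$, and by $\C[\ld]$-linearity for all $w\in W$. So $fI_s\subset I_s$. Taking annihilators gives $fB_s\subset B_s$.
\end{prf}

\begin{prp}\label{prp-rank}
The ring $A$ is of rank two. For every generic $s$, the rings $A$ and $B_s$ have the same field of fractions $F$.
\end{prp}
\begin{prf}
The degrees in $B_s$ are bounded below, because $W\cap H_-=0$. By \eqref{Us} and Lemma~\ref{lem-gap}, $B_s$ contains an element of degree $1$ or $m-1$. Both numbers are prime to $n$. As $B_s$ is a ring containing $\ld$, its $\C[\ld]$-rank is $n$, and $F=\C(\ld)B_s$ is a field of degree $n$ over $\C(\ld)$. The module $I_s\cong W/B_ss$ also has $\C[\ld]$-rank $n$. So it spans a line over $F$.

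Choose a generic $w$ with $s\wedge w\ne0$. Then $B_w(s\wedge w)=s\wedge B_ww\subset I_s$, whence $B_w\subset F$ and $\C(\ld)B_w=F$. Comparing dimensions over $\C(\ld)$ gives $\C(\ld)W=Fs\oplus Fw$. Since $W$ is finitely generated, every element of $F$ has a nonzero $\C[\ld]$-multiple that preserves $W$. Thus $\C(\ld)A=F$.
\end{prf}

\subsection{The residue condition}

Let $\tilde\Gm$ be the smooth projective curve with function field $F$, and let $\tilde g$ be its genus. The function $\ld$ has a single pole $\infty$, at which the completion of $F$ is $K$. Let $\tilde A$ and $\tilde I$ be the spaces of rational functions and of rational differentials regular off $\infty$.

We recall the duality theory of singular curves \cite[Chapter~IV]{Se}. The operation $\perp$ is an involutive correspondence between finitely generated $\C[\ld]$-modules of rank $n$ in $F$ and those in $F\od\ld$. One has $\tilde A^\perp=\tilde I$. Suppose that such a module $B\subset F$ is a ring containing $1$. Then $B\subset\tilde A$, and $B^\perp\cap E_0$ is the space of regular differentials of the curve $\mathrm{Spec}\,B\cup\{\infty\}$. This space has dimension $\tilde g+\dim\tilde A/B$, and $B^\perp=(B^\perp\cap E_0)+\tilde I$.

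Put $I=W\wedge W$. For generic $s$ we thus have
\begin{equation}\label{IU}
I=A^\perp=U+\tilde I,\qquad I_s=B_s^\perp=U_s+\tilde I,\qquad U_s\subset U.
\end{equation}
Let $C$ be the effective divisor on $\tilde\Gm\setminus\{\infty\}$ such that $\tilde AI$ consists of the differentials whose finite poles are bounded by $C$.

The module $\tilde AW$ is a vector bundle of rank two on $\tilde\Gm\setminus\{\infty\}$. It is generated by $V$ and has determinant $\tilde AI$. A general element of $V$ has no zero as a section of this bundle, and from now on we include this condition in the meaning of ``generic''. Then $\tilde AI_s=\tilde AI$. By duality, both $A$ and $B_s$ contain the ideal of $C$ in $\tilde A$.

If $\Gm$ is smooth, then $B_s=A$ and \eqref{Us} already gives condition (iii). The following lemma handles arbitrary singularities. Its second half adapts the classical use of general position in the proof of Max Noether's theorem; compare \cite{ACGH,KM}.

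\begin{lem}\label{lem-field}
Either $U_s=U$ for some generic $s$, or there is a rational vector field $v_*$ on $\tilde\Gm$ such that
\begin{equation}\label{vstar}
v_*I\subset\tilde A,\qquad (v_a-v_*)E_0\subset K_0.
\end{equation}
\end{lem}
\begin{prf}
Choose a generic $s$ for which $\delta=\dim\tilde A/B_s$ is maximal. Put $g_s=\tilde g+\delta=\dim U_s$ and $d=2\tilde g-2+\deg C$.

Suppose first that $\deg C\ge2\delta$. Localize $\C[\ld]$ at the finitely many values of $\ld$ on $C$. For $w$ in a nonempty open subset of $V$, the differential $\om_0=s\wedge w$ generates the localization of $\tilde AI$. After localization we have
\[
B_s\om_0\subset I_s\subset\tilde A\om_0 .
\]
The first space has codimension $\delta$ in the third, and the second has codimension $\deg C-\delta\ge\delta$. So $I_s=B_s\om_0$ after localization. If $w$ is also generic, then $B_w\om_0\subset I_s$ gives $B_w\subset B_s$ at these values of $\ld$. At all other values $B_s$ agrees with $\tilde A$. Hence $B_w\subset B_s$, and $B_w=B_s$ by the choice of $s$. Thus $B_sw\subset W$ for a Zariski dense set of $w\in V$. It follows that $B_s=A$ and $U_s=U$.

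Now suppose that $\deg C<2\delta$, that is, $d<2g_s-2$. Then $\delta\ge1$ and so $g_s\ge1$. Regard $U_s$ as a space of sections of the line bundle $\Omega_{\tilde\Gm}(C)$, which has degree $d$. It has no base point on $C$, by \eqref{IU} and $\tilde AI_s=\tilde AI$. Any other point is a smooth point of $\Gm_s=\mathrm{Spec}\,B_s\cup\{\infty\}$. If it were a base point, the Riemann--Roch theorem on $\Gm_s$ would give a function with a single simple pole, contrary to $g_s\ge1$.

Hence $d\ge0$ and $g_s\ge2$, and $U_s$ defines a morphism $\tilde\Gm\to\PP^{g_s-1}$. Its image is nondegenerate, so it has degree at least $g_s-1$. Since $d<2g_s-2$, the morphism is birational onto its image. If $d=g_s-1$, then $U_s$ is the whole space of sections, as this space has dimension at most $d+1$. In that case $U_s=U$.

There remains the case $d\ge g_s$, in which $g_s\ge3$. We use the general position theorem \cite[Chapter~III, \S1]{ACGH}: a general hyperplane meets an irreducible nondegenerate curve of degree $d$ in $\PP^e$, $e\ge2$, in $d$ points, any $e$ of which are linearly independent. So a general $\eta\in U_s$ has a reduced zero divisor $\Delta$ of degree $d$, disjoint from $C$ and $\infty$. The restriction $U_s|_\Delta$ has dimension $g_s-1$, and its restriction to any subset $\Delta'\subset\Delta$ has dimension $\min(|\Delta'|,g_s-1)$.

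By \eqref{Us}, $v_aU_s\subset U_s^\perp=B_s+K_0$. For $\om\in U_s$ write $v_a\om=\vphi_\om+\nu_\om$ with $\vphi_\om\in B_s$ and $\nu_\om\in K_0$. Then
\[
\vphi_\eta\,\om-\vphi_\om\,\eta=\nu_\om\,\eta-\nu_\eta\,\om .
\]
The left side lies in $I_s$ by Lemma~\ref{lem-ring}, and the right side lies in $E_0$. So both lie in $U_s$. Restricting to $\Delta$ shows that multiplication by $\vphi_\eta$ preserves $U_s|_\Delta$.

If $\vphi_\eta$ were not constant on $\Delta$, a polynomial in $\vphi_\eta$ would be the characteristic function of a proper nonempty subset $\Delta'$. Then $U_s|_\Delta$ would be the direct sum of its restrictions to $\Delta'$ and to $\Delta\setminus\Delta'$. Its dimension would be
\[
\min(|\Delta'|,g_s-1)+\min(d-|\Delta'|,g_s-1)\ge g_s,
\]
a contradiction. So $\vphi_\eta$ takes a single value $c$ on $\Delta$.

Put $v_*=(\vphi_\eta-c)/\eta$. This vector field is regular off $\infty$ and vanishes along $C$, so $v_*I\subset\tilde A$. Also $v_a-v_*=(\nu_\eta+c)/\eta$, and $\eta$ generates $E_0$ over $K_0$. This proves \eqref{vstar}.
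\end{prf}

\begin{prp}\label{prp-iso}
The form $b$ vanishes on $U\times U$.
\end{prp}
\begin{prf}
By \eqref{Us} and Lemma~\ref{lem-field}, we may assume that $v_*$ satisfies \eqref{vstar}. Define $b_*(\om,\om')=\res(v_*\om\om')$ on $I\times I$. By \eqref{vstar}, $b_*(I,\tilde I)=0$ and $b_*=b$ on $U\times U$. Together with \eqref{Us} and \eqref{IU}, this shows that $b_*$ vanishes on $I_s\times I_s$ for every generic $s$.

For $p\in\C[\ld]$ consider the multilinear form on $V$ given by
\[
T(s_1,s_2,s_3,s_4)=\res\big(p\,v_*\,(s_1\wedge s_2)(s_3\wedge s_4)\big).
\]
It is skew in each pair of arguments and symmetric under exchange of the pairs. Since $\dim_KH=2$, we have the Pl\"ucker relation
\[
(s_1\wedge s_2)(s_3\wedge s_4)+(s_1\wedge s_3)(s_4\wedge s_2)+(s_1\wedge s_4)(s_2\wedge s_3)=0.
\]
So $T$ satisfies the first Bianchi identity, and is an algebraic curvature tensor. Moreover, $T(s,w,s,w)=0$ for generic $s$ and all $w\in V$, hence for all $s,w\in V$. A curvature tensor with zero sectional curvatures vanishes. As $V\wedge V$ generates $I$ over $\C[\ld]$, we obtain $b_*=0$.
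\end{prf}

\begin{prfof}{Theorem~\ref{thm-main}}
The case $a=0$ is trivial. For $a\ne0$, Propositions~\ref{prp-rank} and \ref{prp-iso} show that (i) implies (iii) and that $A$ is then of rank two. Clearly (ii) implies (i).

Assume (iii). The space $U$ is the dual of $K/(A+K_0)$, so the tensor $\sum b_{kl}\,y^k\otimes y^l$ has zero image in the tensor square of this quotient. By Lemma~\ref{lem-stat}, the symmetric bilinear form
\[
(f,f')\mapsto\sum_{k,l\ge1}f_kf'_l\,\big(F_{kl}(\mathbf t)-F_{kl}(0)\big)
\]
descends to $K/(A+K_0)$. Evaluating it on that tensor and using \eqref{b} gives $O_a(\mathbf t)=O_a(0)$.
\end{prfof}

\section{Solutions with linear Virasoro symmetries}

\subsection{The trace condition}

For a formal quadratic differential in $y$, let $\tr$ be the sum over the substitutions $y\mapsto\zeta y$ with $\zeta^n=1$. On a spectral curve this is the expansion of the push-forward by $\ld$. Since $\od y/y=\od\ld/(n\ld)$, for $\om,\om'\in E_0$ we have
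\begin{equation}\label{trexp}
\tr(\om\om')=\frac1n\sum_{j\ge1}\Big(\sum_{k+l=nj}\om_k\om'_l\Big)\frac{\od\ld^2}{\ld^{j+2}}
=\sum_{j\ge1}\res\Big(\ld^{j+1}\frac{\pd}{\pd\ld}\,\om\om'\Big)\frac{\od\ld^2}{\ld^{j+2}}.
\end{equation}

\begin{cor}\label{cor-dim}
If $A$ is not of rank two, then $O_1,O_2,\dots$ are linearly independent on the solution, modulo affine functions. If $A$ is of rank two, then their span modulo affine functions has the same finite dimension as the span of the differentials $\tr(\om\om')$ with $\om,\om'\in U$.
\end{cor}
\begin{prf}
The first assertion is the last statement of Theorem~\ref{thm-main}. By that theorem and \eqref{trexp}, the sequences $a$ for which $O_a$ is affine form the annihilator of the span of the $\tr(\om\om')$. This gives the second assertion.
\end{prf}

\begin{exa}
Suppose that the string equation $[\cL,Q]=1$ holds for some differential operator $Q$. The commutator with $Q$ acts on functions of $L$ as $\od/\od\ld$, so $A$ is closed under this derivation. Since $A$ has no nonzero element of negative degree, $A=\C[\ld]$. Thus no $\pd_a$ with $a\ne0$ is linear on such a solution. An instance is the initial value $\cL=D^{2n}+x$, with $Q=-D$.
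\end{exa}

\begin{lem}\label{lem-semi}
Let $S\subset\Z_{\ge0}$ be a semigroup containing $0$ and $n$. Suppose that no two of its gaps, equal or not, add up to $n$. Then all gaps are less than $n$, and there are at most $(n-1)/2$ of them.
\end{lem}
\begin{prf}
The set $S'=S\cap[0,n-1]$ contains $0$ and meets each pair $\{k,n-k\}$ with $0<k<n$. So $|S'|\ge(n+1)/2$. By the pigeonhole principle, $S'+S'$ meets every residue class modulo $n$. Hence $r$ or $n+r$ lies in $S$ for each $0\le r<n$, and $S$ contains all integers that are at least $n$.
\end{prf}

\begin{lem}\label{lem-exist}
Let $\Gm$ be a smooth projective curve, and let $\ld$ be a function on it with a single pole $\infty$, of order $n$. Then $(\Gm,\ld)$ is the spectral curve of a solution of \eqref{lax}.
\end{lem}
\begin{prf}
Expand functions at $\infty$ in $y=\ld^{1/n}$. Choose a line bundle on $\Gm$ with $H^0=H^1=0$, and identify a local generator at $\infty$ with $y^{-1}$. Its sections off $\infty$ form a subspace $W'\subset K$ with $K=W'\oplus y^{-1}K_0$. The space $W''=(W'\od y)^\perp$ is also complementary to $y^{-1}K_0$. Then $W=W'\oplus zW''$ satisfies \eqref{W}. Its ring $A$ contains the functions regular off $\infty$, which form an integrally closed ring of $\C[\ld]$-rank $n$. Since $A$ is finite over $\C[\ld]$ of rank at most $n$, the two rings coincide.
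\end{prf}

The same ring $A$ belongs to $hW$ for every $h\in\mathrm{SL}_2(K)$ such that $H=hW\oplus H_-$. So all these solutions have the same linear symmetries.

\medskip

\begin{prfof}{Theorem~\ref{thm-all}\,(i) and (ii)}
The criterion in (i) follows from Theorem~\ref{thm-main} and \eqref{trexp}. The arithmetic genus is $\dim U$, which is the number of gaps of $A$. The bound follows from Lemmas~\ref{lem-gap} and \ref{lem-semi}, applied with $a=(1,0,0,\dots)$.

Let $\Gm$ be a smooth curve over $\Qb$. Choose a nonconstant function $\ld_0$ over $\Qb$ with a single pole. For any finite subset of $\Qb$, Belyi's construction \cite{Be} gives a nonconstant \emph{polynomial} $p$ that maps this subset and its own finite critical points into $\{0,1\}$. Apply it to the finite branch values of $\ld_0$. Then $\ld=p(\ld_0)$ has a single pole and is branched only over $0$, $1$ and $\infty$. Replacing $\ld$ by $\ld^2$ if necessary, we may assume that its degree is at least $2$.

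The trace of a holomorphic quadratic differential has at most simple poles, located at the branch values. A quadratic differential on $\PP^1$ with at most three simple poles is zero. So \eqref{trace} holds, and Lemma~\ref{lem-exist} supplies the solution.

Conversely, suppose that \eqref{trace} holds. The holomorphic differentials of the normalization $\tilde\Gm$ lie in $U$, so they satisfy \eqref{trace}. We may assume $\tilde g\ge1$. The pair $(\tilde\Gm,\ld)$ is defined over a finitely generated extension of $\Qb$. Spread it out to a family of smooth covers of $\PP^1$ over a smooth irreducible $\Qb$-variety $Y$, of which it is a generic fibre. The identities \eqref{trace} are algebraic, so after shrinking $Y$ they hold on every fibre. We may also assume that the number of branch values and the ramification indices are constant.

Work locally on $Y$, with finite branch values $u_i$, normalized holomorphic differentials $\om^{(\alpha)}$ and period matrix $\Pi$. The differential of $\om^{(\alpha)}$ along $Y$ at fixed $\ld$ has zero $a$-periods. Over $u_i$ its principal part is that of $-\od u_i\cdot\od(\om^{(\alpha)}/\od\ld)$. The Riemann bilinear relations therefore give Rauch's formula \cite{Ra}
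\[
\od\Pi_{\alpha\beta}=\pm2\pi\sqrt{-1}\,\sum_i\od u_i\ \mathop{\mathrm{residue}}_{\ld=u_i}\frac{\tr(\om^{(\alpha)}\om^{(\beta)})}{\od\ld}.
\]
The right side is zero. Since $Y(\C)$ is connected, Torelli's theorem shows that all fibres are isomorphic curves. A fibre over a point of $Y(\Qb)$ is then a model of $\tilde\Gm$ over $\Qb$.
\end{prfof}

\subsection{Values and zeros of the obstacles}

For $u\in\PP^1$ put
\[
h(u)=\sum_{q\in\tilde\Gm,\ \ld(q)=u}\frac{e_q^2-1}{24\,e_q},
\]
where $e_q$ is the ramification index. Thus $h(\infty)=(n^2-1)/24n$, and $h(u)>0$ exactly at the branch values.

\begin{prp}\label{prp-R}
If all Virasoro symmetries are linear on a solution, then
\[
R(\ld)=\frac{h(\infty)}{\ld^2}+\sum_{j\ge1}\frac{O_j}{\ld^{j+2}}
\]
is the expansion of a rational function. Its poles are the finite branch values $u$ of $\ld:\tilde\Gm\to\PP^1$, and $R(\ld)=h(u)(\ld-u)^{-2}+O((\ld-u)^{-1})$ near each of them.
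\end{prp}
\begin{prf}
Let $G$ be a symmetric bidifferential on $\tilde\Gm\times\tilde\Gm$ whose only pole is a double pole on the diagonal with leading coefficient $1$. Near $(\infty,\infty)$ write
\[
G=\Big(\frac1{(y_1-y_2)^2}+\sum_{k,l\ge1}G_{kl}\,y_1^{-k-1}y_2^{-l-1}\Big)\od y_1\od y_2 .
\]
For $f\in A$, the residue theorem applied to $fG$ in the first variable gives $\sum_{k\ge1}f_kG_{kl}=-l\,f_{-l}$. By Lemma~\ref{lem-stat}, the symmetric matrix $F_{kl}-2G_{kl}$ then represents an element of $U\otimes U$. So \eqref{trace}, \eqref{trexp} and Lemma~\ref{lem-O} yield
\[
O_j=\frac1{2n}\sum_{k+l=nj}G_{kl}.
\]

Let $P$ be the restriction of $G-\od\ld_1\od\ld_2/(\ld_1-\ld_2)^2$ to the diagonal. It is a rational quadratic differential on $\tilde\Gm$. At a point of index $e$ over a finite value $u$, computing in the coordinate $(\ld-u)^{1/e}$ gives
\[
P=\frac{e^2-1}{12\,e^2}\,\frac{\od\ld^2}{(\ld-u)^2}+\hbox{a holomorphic quadratic differential}.
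\]
At $\infty$ the same computation in the coordinate $y$ gives
\[
P=\frac{n^2-1}{12\,n^2}\,\frac{\od\ld^2}{\ld^2}+\sum_{k,l\ge1}G_{kl}\,y^{-k-l-2}\od y^2 .
\]
The last formula shows that $\tr P=2R(\ld)\od\ld^2$. The preceding one gives the poles of $\tr P$.
\end{prf}

For instance, if $\ld$ is branched only over $0$, $1$ and $\infty$, the proposition determines $R$ completely, and we find
\[
O_j=h(\infty)-h(0)+j\,h(1),\quad j\ge1.
\]

\begin{prfof}{Theorem~\ref{thm-all}\,(iii)}
Suppose that all $O_j$ vanish. Then \eqref{trace} holds, and by Proposition~\ref{prp-R} the only finite branch value is $0$. Hence $\tilde A=\C[y]$.

We claim that $\Gm$ is smooth over every $u\ne0$. The function $\ld-u\in A$ is a local parameter at each point of $\tilde\Gm$ over $u$. So a singular point of $\Gm$ over $u$ must have two branches, say $y_1\ne y_2$. Then $\om=\od y/(y-y_1)-\od y/(y-y_2)$ belongs to $U$. But $\tr(\om^2)$ has a double pole at $u$ with coefficient $2$, contrary to \eqref{trace}.

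It follows that $A$ contains $y^c\C[y]$ for some $c$, and that the elements of $U$ are finite sums $\sum\om_ky^{-k-1}\od y$. Let $S$ be the semigroup of vanishing orders at $y=0$ of the elements of $A$. Its gaps are the largest indices $k$ with $\om_k\ne0$, as $\om$ runs over the nonzero elements of $U$. If two gaps added up to $n$, the coefficient with $j=1$ in \eqref{trexp} would be nonzero for the corresponding differentials. By Lemma~\ref{lem-semi}, all gaps are therefore less than $n$. This means that $y^n\C[y]\subset A$.

Now consider any solution with $y^n\C[y]\subset A$. Then $\tilde A=\C[y]$ and $A=\C\oplus A_0\oplus y^n\C[y]$. The space $U$ is the annihilator of $A_0$ in the span of the $y^{-k-1}\od y$ with $1\le k<n$. Only $j=1$ contributes to \eqref{trexp}. So \eqref{trace} says that the orthogonal complement of $A_0$ is isotropic, that is, contained in $A_0$. This completes the proof of necessity. Conversely, when this condition holds, Proposition~\ref{prp-R} gives $R(\ld)=h(\infty)\ld^{-2}$, so all $O_j$ vanish.
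\end{prfof}

\begin{exa}
The arithmetic genus is zero exactly when $\cL$ is a polynomial in an operator $D^2+u$. Then $U=0$ and all Virasoro symmetries are linear. For $n=2$ the genus bound leaves only these solutions, $\cL=(D^2+u)^2+c$.

For $n=3$ the genus can also be one. Then $A=\C[\ld,\mu]$ with $\deg\mu=2$, and after adding a constant to $\mu$ we have
\[
\mu^3+p(\ld)\mu+q(\ld)=0,\qquad \deg p\le1,\quad \deg q=2 .
\]
The space $U$ is spanned by $\om=\od\ld/(3\mu^2+p)$, and summing over the three roots gives
\[
\tr(\om^2)=\frac{6p}{4p^3+27q^2}\,\od\ld^2 .
\]
So \eqref{trace} means $p=0$. Thus all Virasoro symmetries of type $C_3^{(1)}$ are linear exactly in two cases. Either $\cL$ is a cubic polynomial in some $D^2+u$, or $\cL$ commutes with a self-adjoint operator $Q$ of order four such that $Q^3=\cL^2+c_1\cL+c_0$. By Theorem~\ref{thm-all}\,(iii), all obstacles vanish if and only if $L^4$ is a differential operator.

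The second case contains Dixmier's operators \cite{Dx,Mi}. With $\mathcal H=D^2+x^3+\alpha$, they are
\[
Q=\mathcal H^2+2x,\qquad \cL=\mathcal H^3+\tfrac32(x\mathcal H+\mathcal Hx),\qquad Q^3=\cL^2+\alpha .
\]
On the solution with this initial value, Proposition~\ref{prp-R} gives
\[
R(\ld)=\frac{\ld^2-3\alpha}{9(\ld^2+\alpha)^2},
\]
so that $O_1=0$ and $O_2=-5\alpha/9$. For $\alpha=0$ all obstacles vanish, although $\cL$ is not a polynomial in a second-order operator.
\end{exa}

\section{Conclusion}

For the Drinfeld-Sokolov hierarchy of type $C_n^{(1)}$, we have determined on which solutions any given Virasoro symmetry acts linearly. The answer depends only on the ring of self-adjoint operators commuting with $\cL$. If this ring is not of rank two, no nonzero combination of the symmetries of positive level is linear. If it is of rank two, the obstacles are governed, modulo constants, by the traces of products of regular differentials on the spectral curve. The solutions on which all symmetries are linear include those coming from Belyi functions with a single pole.

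These results concern the tau function in \eqref{vir}; we have not considered changes of it by Miura-type transformations. The same question for types B, F and G, and for the unreduced CKP hierarchy, is left open. We also do not know whether, for every smooth cover of positive genus satisfying \eqref{trace}, the function $\ld$ is a polynomial in a Belyi function.

\end{document}
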